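\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Reality property of the discrete Wronski map]
{An elementary proof of the reality property of the discrete Wronski map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin, Tarasov and Varchenko showed that a space of quasi-exponentials with
real bases is real whenever the roots of its discrete Wronskian are real and
at distance at least $1$ from each other. For bases of one sign it is enough
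that the roots split into two such families. We give a short self-contained
proof of both statements.

The Bethe ansatz is replaced by one averaging identity for functions on the
orderings of the roots.
\end{abstract}

\maketitle

\section{Introduction}

Take $N$ linearly independent complex polynomials and suppose that every root
of their Wronskian is real. B.~and M.\,Shapiro conjectured that their span is
then defined over $\R$. Eremenko and Gabrielov \cite{EG} settled the case
$N=2$, and Mukhin, Tarasov and Varchenko \cite{MTV1} the general case. Later
proofs use Cherednik algebras \cite{GHY}, a topological degree \cite{LP}, or
identities in the group algebra of the symmetric group \cite{P}, \cite{KP}.
All of them concern the differential Wronskian.

The main theorem of \cite{MTV2}, Theorem~\ref{main} below, concerns the
discrete Wronskian of quasi-exponentials. The Shapiro conjecture follows from
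it by letting the step tend to zero, see \cite[Section 4]{MTV2}. Its first
part for two polynomials follows from \cite{EGSV}. In general, the only proof
known to us goes through the XXX model, as in \cite{MTV2}. That proof imports
the commutativity and the symmetry of the higher transfer matrices of the
Yangian, and the correspondence between their eigenvectors and generic spaces
of quasi-exponentials. Repeated bases need a further degeneration argument.

In this paper we prove the theorem without any of these. We attach a number
$b_i$ to each root $z_i$ of the discrete Wronskian, so that the space is real
if $b_1,\dots,b_n$ are. From these numbers we build commuting operators
$X_1,\dots,X_n$ on the functions of an ordering of the roots. They have a
common eigenvector whose eigenvalues are among the bases, and hence are real.
Proposition~\ref{average} writes the scalar $b_i$ as a combination of
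$X_1,\dots,X_n$ whose coefficients are self-adjoint for an explicit diagonal
form. Applying this identity to the eigenvector shows that $b_i$ is real.

The bases are arbitrary throughout, and no solutions are counted. The argument
is linear algebra, except for a standard perturbation which disposes of roots
that coincide or differ by exactly~$1$.

Several ingredients have earlier sources. The perturbation, the passage to a
difference operator, and the principle that reality comes from a definite form
are taken from \cite{MTV1}, \cite{MTV2}. Our use of $\prod_{i\in I}b_i$ in the
second part of the theorem parallels the use of a product of qKZ Hamiltonians
in \cite{MTV2}. The closest argument is that of Gordon, Horozov and Yakimov
\cite{GHY}. They treat the differential case with the $n!$-dimensional modules
of the rational Cherednik algebra, relying on the structure theory of
\cite{EtG} and on a deformation. Our space of functions is a trigonometric
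counterpart of such a module. The operators on it and the weight of the form
are classical limits of Cherednik's \cite{C}, and recovering an $n\times n$
matrix from the $S_{n-1}$-invariants is an idea from \cite{EtG}, \cite{O}.
That matrix is the Ruijsenaars--Schneider Lax matrix; see \cite{KZ} for its
derivation from a pole expansion and \cite{GZZ} for its relation to the XXX
model. We use no theorem from these works.

Section~\ref{state} contains the statement and an example.
Section~\ref{proofsec} contains the proof.

\section{Quasi-exponentials and their discrete Wronskians}\label{state}

\subsection{Formulation of the theorem}
Fix an argument for every $Q\in\C^\times$. A \emph{quasi-exponential with base
$Q$} is a function $p(x)Q^x$ with $p\in\C[x]$. It is \emph{real} if $Q$ and the
coefficients of $p$ are real. For $f_i=p_i(x)Q_i^x$, $i=1,\dots,N$, the
\emph{discrete Wronskian} is
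\[
\Wr^d(f_1,\dots,f_N)=\det\bigl(f_i(x+j-1)\bigr)_{i,j=1}^N
=W(f_1,\dots,f_N)\prod_{i=1}^NQ_i^x,
\]
where $W(f_1,\dots,f_N)=\det\bigl(Q_i^{j-1}p_i(x+j-1)\bigr)$.

If $f_1,\dots,f_N$ are linearly independent, their complex span $V$ is a
\emph{space of quasi-exponentials with bases $Q_1,\dots,Q_N$}. In this case
$W(f_1,\dots,f_N)$ is a nonzero polynomial, see Lemma~\ref{leading}. Its monic
multiple depends only on $V$, and we denote it by $w_V$. We say that $V$ is
\emph{real} if it is spanned by real quasi-exponentials.

\begin{theorem}[{\cite[Theorem 2.1]{MTV2}}]\label{main}
Suppose that the bases $Q_1,\dots,Q_N$ of $V$ are real and that
$w_V(x)=\prod_{i=1}^n(x-z_i)$ with real $z_1,\dots,z_n$. Then $V$ is real in
each of the following cases.
\begin{enumerate}
\item $|z_i-z_j|\geq1$ for all $i\neq j$.
\item The bases have the same sign, and for some $I\subset\{1,\dots,n\}$ the
inequality $|z_i-z_j|\geq1$ holds for all distinct $i,j\in I$ and for all
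distinct $i,j\notin I$.
\end{enumerate}
\end{theorem}

\subsection{An example}
The following example from \cite{MTV2} shows what the hypotheses are for.

\begin{example}
Let $V$ be spanned by $x+\alpha$ and $(x+\beta)Q^x$, where $Q\neq0,1$ is real.
The two roots of $w_V$ satisfy
\[
\alpha+\beta+1=-z_1-z_2,\qquad
\Bigl(\beta-\alpha+\frac{Q+1}{Q-1}\Bigr)^2=(z_1-z_2)^2+\frac{4Q}{(Q-1)^2}.
\]
Let $z_1,z_2$ be real. If $Q>0$, then $\alpha,\beta$ are real, as case (2)
predicts. If $Q=-1$, they are real exactly when $|z_1-z_2|\geq1$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{proofsec}

\subsection{Reduction to the case of generic roots}
We write $f\sim g$ if $f/g\to1$ as $x\to\infty$.

\begin{lem}\label{leading}
Let $f_i=p_i(x)Q_i^x$, where $p_i\sim x^{d_i}$ are rational functions and the
pairs $(Q_i,d_i)$ are distinct. Put $\gamma_{ij}=Q_j-Q_i$ if $Q_i\neq Q_j$,
and $\gamma_{ij}=Q_i(d_j-d_i)/x$ otherwise. Then
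\[
W(f_1,\dots,f_N)\sim x^{d_1+\dots+d_N}\prod_{i<j}\gamma_{ij}.
\]
In particular, linearly independent quasi-exponentials have a nonzero discrete
Wronskian.
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial, and let $x$ be a large
integer. Divide each column by its first entry and take differences of
adjacent columns. This gives
\[
\Wr^d(f_1,\dots,f_N)=f_1(x)\cdots f_1(x+N-1)\,\Wr^d(h_2,\dots,h_N),
\]
where $h_j(x)=(f_j/f_1)(x+1)-(f_j/f_1)(x)$. The function $h_j$ is
$(Q_j/Q_1)^x$ times a rational function asymptotic to
$x^{d_j-d_1}\gamma_{1j}/Q_1$. Up to constant factors, $h_2,\dots,h_N$ satisfy
the hypothesis, with $\gamma_{ij}/Q_1$ in place of $\gamma_{ij}$. The resulting
$N(N-1)/2$ factors $1/Q_1$ cancel against
$f_1(x)\cdots f_1(x+N-1)\sim Q_1^{N(N-1)/2}x^{Nd_1}Q_1^{Nx}$.
For the last claim, choose a basis of the span with distinct pairs $(Q_i,d_i)$.
\end{proof}

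Let $f_i=p_i(x)Q_i^x$ be the reduced echelon basis of $V$. That is, $p_i$ is
monic of degree $d_i$, and has no term $x^{d_j}$ if $j\neq i$ and $Q_j=Q_i$.
The space $V$ is real if and only if all $p_i$ are real. The number of
unconstrained coefficients of $p_1,\dots,p_N$ is
$\sum_i d_i-\#\{i<j: Q_i=Q_j\}$, which equals $n$ by Lemma~\ref{leading}.
There is nothing to prove if $n=0$, so let $n\geq1$. The spaces with given
$Q_i,d_i$ thus form $\C^n$, and the real ones form $\R^n$. The leading
coefficient of $W(f_1,\dots,f_N)$ is constant on $\C^n$, so $V\mapsto w_V$ is a
polynomial map $\C^n\to\C^n$.

\begin{lem}\label{open}
The map $V\mapsto w_V$ is open.
\end{lem}

\begin{proof}
The spaces with bases $Q_1,\dots,Q_N$ and polynomial parts of degree at most
$\max_i d_i$ form a product of Grassmannians, one for each distinct base. In
its Pl\"ucker--Segre embedding the coefficients of $W$ are linear forms. They
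have no common zero on the product by Lemma~\ref{leading}. If $w$ has degree
$n$, the condition $W\in\C w$ therefore defines a projective variety on which
the coefficient of $x^n$ does not vanish. A projective variety that misses a
hyperplane is finite. Finally, a holomorphic map $\C^n\to\C^n$ with finite
fibers is open, see \cite[Chapter 5]{GH}.
\end{proof}

Put $I=\varnothing$ in case (1). Replace $z_i$ by
$(1+\varepsilon)z_i+\varepsilon^2$ for $i\in I$, and by $(1+\varepsilon)z_i$
for $i\notin I$. For small $\varepsilon>0$ this preserves the hypotheses of the
theorem and ensures that
\begin{equation}\label{generic}
z_i-z_j\notin\{0,1,-1\}\qquad\text{for all } i\neq j.
\end{equation}
By Lemma~\ref{open}, $V$ is a limit of spaces with these perturbed roots. Since
$\R^n$ is closed in $\C^n$, we may and do assume \eqref{generic} from now on.
The inequalities in Theorem~\ref{main} are then strict.

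\subsection{The difference operator}
Write $w=w_V$, $W(f_1,\dots,f_N)=Cw$, and $\chi(t)=\prod_{i=1}^N(t-Q_i)$.
Expansion along the last row defines polynomials $a_k(x)$ such that
\[
A(x,t):=C^{-1}W(f_1,\dots,f_N,t^x)=\sum_{k=0}^Na_k(x)t^k .
\]
Here $a_N(x)=w(x)$ and $a_0(x)=\chi(0)w(x+1)$. The same expansion and
Lemma~\ref{leading} show that
\begin{equation}\label{kernel}
p(x)Q^x\in V\quad\Longleftrightarrow\quad \sum_{k=0}^Na_k(x)Q^kp(x+k)=0.
\end{equation}
Lemma~\ref{leading} also gives $A(x,t)\sim\chi(t)w(x)$ for
$t\neq0,Q_1,\dots,Q_N$. Hence, identically in $t$,
\begin{equation}\label{poles}
\frac{A(x,t)}{w(x)}=\chi(t)+\sum_{j=1}^n\frac{\kappa_j\,u_j(t)}{x-z_j},
\qquad \kappa_j=\frac{w(z_j+1)}{w'(z_j)},\quad
u_j(t)=\frac{A(z_j,t)}{w(z_j+1)}.
\end{equation}
For a column vector $b=(b_1,\dots,b_n)$, let $L$ be the $n\times n$ matrix with
entries
\begin{equation}\label{lax}
L_{ij}=\frac{b_i\,\kappa_j}{z_j+1-z_i}.
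\end{equation}

\begin{lem}\label{numbers}
There is a vector $b\in(\C^\times)^n$ such that $\chi(L)b=0$, and such that $V$
is real if $b$ is real.
\end{lem}

\begin{proof}
The vector $F=(f_1,\dots,f_N)$ satisfies $\sum_ka_k(x)F(x+k)=0$. Since
$a_N(z_i)=a_0(z_i-1)=0$, the substitutions $x=z_i$ and $x=z_i-1$ give two
linear relations among the same vectors $F(z_i),\dots,F(z_i+N-1)$. Both are
nontrivial, because $a_0(z_i)$ and $a_N(z_i-1)$ are nonzero by \eqref{generic}.
The last $N-1$ of these vectors are independent, because $w(z_i+1)\neq0$. So
the relations are proportional: for some $b_i\neq0$,
\[
t\,\frac{A(z_i,t)}{w(z_i+1)}=-b_i\,\frac{A(z_i-1,t)}{w(z_i-1)}.
\]
By \eqref{poles}, these equations say that the column $u=(u_1,\dots,u_n)$
satisfies
\[
(L-t)\,u(t)=\chi(t)\,b.
\]
Apply $L^k$ to the coefficient of $t^k$ and sum over $k$. The left side
telescopes to zero, and we get $\chi(L)b=0$.

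If $b$ is real, then $u(t)=\chi(t)(L-t)^{-1}b$ has real coefficients, and by
\eqref{poles} so does $A(x,t)$. By \eqref{kernel}, $V$ then contains
$\bar p_i(x)Q_i^x$ together with $p_i(x)Q_i^x$, where the bar conjugates the
coefficients. Hence $V$ is real.
\end{proof}

It remains to show that this vector $b$ is real.

\subsection{An action of the symmetric group}\label{action}
Let $\Sigma$ be the set of the $n!$ orderings $y=(y_1,\dots,y_n)$ of
$z_1,\dots,z_n$. Let $E$ be the space of complex functions on $\Sigma$, and let
$\one\in E$ be the constant function $1$. Write $\sigma_iy$ for $y$ with its
entries $y_i$ and $y_{i+1}$ swapped. Define operators $s_1,\dots,s_{n-1}$ on $E$
by Young's seminormal formula
\begin{equation}\label{young}
(s_i\phi)(y)=\frac1{y_i-y_{i+1}}\,\phi(y)
+\Bigl(1-\frac1{y_i-y_{i+1}}\Bigr)\phi(\sigma_iy),
\end{equation}
and define a Hermitian form, possibly indefinite, by
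\[
\langle\phi,\psi\rangle=\sum_{y\in\Sigma}\mu(y)\,\phi(y)\overline{\psi(y)},
\qquad \mu(y)=\prod_{i<j}\Bigl(1+\frac1{y_i-y_j}\Bigr).
\]

\begin{lem}
The assignment $(i,i+1)\mapsto s_i$ defines an action of $S_n$ on $E$ which
fixes $\one$ and preserves the form.
\end{lem}

\begin{proof}
Regard the $y_j$ as multiplication operators. From \eqref{young},
\[
s_i\one=\one,\qquad s_iy_i=y_{i+1}s_i+1,\qquad s_iy_{i+1}=y_is_i-1,
\]
and $s_i$ commutes with functions symmetric in $y_i,y_{i+1}$. Hence $s_i^2$
commutes with every $y_j$. Also, both $r=s_1s_2s_1$ and $r=s_2s_1s_2$ satisfy
\[
ry_1=y_3r+1+s_1s_2,\qquad ry_3=y_1r-1-s_2s_1,
\]
and commute with $y_1+y_2+y_3,y_4,\dots,y_n$. So the kernels of $s_i^2-1$ and
of $s_1s_2s_1-s_2s_1s_2$ contain $\one$ and are stable under all $y_j$. They
equal $E$, since every function on $\Sigma$ is a polynomial. The other braid
relations are obtained by shifting indices, and clearly $s_is_j=s_js_i$ for
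$|i-j|>1$.

The real function $\mu(y)\bigl(1-1/(y_i-y_{i+1})\bigr)$ is invariant under
$\sigma_i$. Therefore the involution $s_i$ is self-adjoint, and so preserves
the form.
\end{proof}

Let $c=s_1s_2\cdots s_{n-1}$, which is the cycle $i\mapsto i+1$ modulo $n$.
Write $b(z_i)=b_i$, and define invertible operators on $E$ by
\[
(\pi\phi)(y)=b(y_1)\,\phi(y_2,\dots,y_n,y_1),\qquad
X_i=c^{\,i-1}\pi c^{-i},\quad i=1,\dots,n.
\]
For $0\leq m\leq n$ we have $X_1\cdots X_m=\pi^mc^{-m}$ and
\begin{equation}\label{power}
(\pi^m\phi)(y)=b(y_1)\cdots b(y_m)\,\phi(y_{m+1},\dots,y_n,y_1,\dots,y_m).
\end{equation}

\begin{lem}\label{commute}
The product $X_1\cdots X_m$ commutes with $S_m\times S_{n-m}$. The operators
$X_i$ commute with each other, and $gX_ig^{-1}=X_{g(i)}$ for $g\in S_n$.
\end{lem}

\begin{proof}
By \eqref{power}, conjugation by $\pi^m$ sends $s_i$ to $s_{i+m}$ for
$i\neq n-m$, with indices modulo $n$. So does conjugation by $c^m$. Hence
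$\pi^mc^{-m}$ commutes with $s_j$ for all $j\neq m$, which is the first claim.
For $m=1$ it says that $X_1$ commutes with the stabilizer of $1$. Since
$X_i=c^{\,i-1}X_1c^{1-i}$, this gives $gX_ig^{-1}=X_{g(i)}$. For $m=2$ it gives
$X_1X_2=s_1X_1X_2s_1=X_2X_1$, and the other pairs are conjugate to this one.
\end{proof}

\begin{lem}\label{eigen}
There is a nonzero $\phi\in E$ such that $X_i\phi=q_i\phi$ for $i=1,\dots,n$,
where $q_i\in\{Q_1,\dots,Q_N\}$.
\end{lem}

\begin{proof}
For a parameter $x$, formula \eqref{young} gives
\[
s_i\Bigl(\frac1{x-y_i}\Bigr)=\frac{x+1-y_i}{x-y_i}\cdot\frac1{x-y_{i+1}}.
\]
Since $X_1=\pi s_{n-1}\cdots s_1$ and $w(x)=\prod_i(x-y_i)$, it follows that
\[
X_1\Bigl(\frac{w(x)}{x-y_1}\Bigr)=\pi\Bigl(\,\prod_{i<n}(x+1-y_i)\Bigr)
=b(y_1)\,\frac{w(x+1)}{x+1-y_1}.
\]
This is an identity of polynomials in $x$. At $x=z_j$, the function
$w(x)/(x-y_1)$ becomes $w'(z_j)$ times the indicator of $y_1=z_j$. Thus $X_1$
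preserves the functions of $y_1$ alone, and its matrix in the basis of these
indicators is $L$.

We have $X_1\one=b(y_1)$, so $\chi(L)b=0$ means that $\chi(X_1)X_1\one=0$.
Cancelling $X_1$ and applying $S_n$, we get $\chi(X_i)\one=0$ for all $i$.
Hence every $\chi(X_i)$ vanishes on the nonzero invariant subspace
$\C[X_1,\dots,X_n]\one$. Take for $\phi$ a common eigenvector in this subspace.
\end{proof}

\subsection{The averaging identity}
Let $J\subset\{1,\dots,n\}$ have $m$ elements, and put $Z_J=\{z_i: i\in J\}$.
Let $\Sigma_J$ be the set of orderings with $\{y_1,\dots,y_m\}=Z_J$, and let
$P_J$ be multiplication by the indicator of $\Sigma_J$. Let $G_m$ be the set of
permutations that increase on $\{1,\dots,m\}$ and on $\{m+1,\dots,n\}$. They
represent the cosets in $S_n/(S_m\times S_{n-m})$. Put
\[
\kappa_J=\prod_{i\in J,\ j\notin J}\Bigl(1+\frac1{z_i-z_j}\Bigr)\in\R^\times .
\]

\begin{prop}\label{average}
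As operators on $E$,
\[
\sum_{g\in G_m}gP_Jg^{-1}\,X_{g(1)}\cdots X_{g(m)}=\kappa_J\prod_{i\in J}b_i .
\]
\end{prop}

\begin{proof}
Denote the left side by $M$ and the right side by $\lambda$. By
Lemma~\ref{commute},
\[
M=\sum_{g\in G_m}g\,(P_J\pi^mc^{-m})\,g^{-1},
\]
and the operator in parentheses commutes with $S_m\times S_{n-m}$. So $M$
commutes with $S_n$, and the image of $M-\lambda$ is $S_n$-invariant. If all
functions in an invariant subspace vanish at $y$, then by \eqref{young} and
\eqref{generic} they vanish at each $\sigma_iy$, and hence everywhere. It is
therefore enough to find one point $y$ such that $(M\psi)(y)=\lambda\psi(y)$
for all $\psi\in E$.

Choose $y$ whose \emph{last} $m$ entries form $Z_J$. Let $\eta\in E$ be
supported on $\Sigma_J$. If $g$ has length $l$, then by \eqref{young} the
number $(g\eta)(y)$ is a combination of values of $\eta$ at points obtained
from $y$ by at most $l$ adjacent swaps. To reach $\Sigma_J$ from $y$, each
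element of $Z_J$ must pass each of the other roots, which takes $m(n-m)$ swaps.
All elements of $G_m$ have smaller length, except for $c^{-m}$, whose length is
exactly $m(n-m)$. So $(g\eta)(y)=0$ for $g\in G_m$ other than $c^{-m}$.

For $g=c^{-m}$, only the term in which every swap is performed survives. Each
$z_i$ with $i\in J$ moves to the left past each $z_j$ with $j\notin J$ once,
and this swap contributes the factor $1-1/(z_j-z_i)$. Thus
\[
(c^{-m}\eta)(y)=\kappa_J\,\eta(y'),\qquad
y'=(y_{n-m+1},\dots,y_n,y_1,\dots,y_{n-m}).
\]
The term of $M$ with $g=c^{-m}$ is $c^{-m}P_J\pi^m$. By \eqref{power}, we
obtain $(M\psi)(y)=\kappa_J(\pi^m\psi)(y')=\lambda\psi(y)$.
\end{proof}

\subsection{End of the proof}\label{end}
Apply Proposition~\ref{average} to the vector $\phi$ of Lemma~\ref{eigen}:
\begin{equation}\label{vector}
\kappa_J\Bigl(\prod_{i\in J}b_i\Bigr)\phi
=\sum_{g\in G_m}q_{g(1)}\cdots q_{g(m)}\;gP_Jg^{-1}\phi .
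\end{equation}
Pairing with $\phi$ and using the invariance of the form, we get
\begin{equation}\label{scalar}
\kappa_J\Bigl(\prod_{i\in J}b_i\Bigr)\langle\phi,\phi\rangle
=\sum_{g\in G_m}q_{g(1)}\cdots q_{g(m)}
\sum_{y\in\Sigma_J}\mu(y)\,\bigl|(g^{-1}\phi)(y)\bigr|^2 .
\end{equation}
The right side is real. Taking $J=\{i\}$, we see that every $b_i$ is real,
provided that $\langle\phi,\phi\rangle\neq0$.

In case (1) all factors of $\mu$ are positive, so $\langle\phi,\phi\rangle>0$.

In case (2) take $J=I$. For $y\in\Sigma_I$, the factors of $\mu(y)$ with
$i\leq m<j$ multiply to $\kappa_I$, and the other factors are positive. So
$\mu$ is nonzero and of constant sign on $\Sigma_I$. The products
$q_{g(1)}\cdots q_{g(m)}$ are also nonzero and of one sign, because the bases
are. The left side of \eqref{vector} is nonzero, so $P_Ig^{-1}\phi\neq0$ for
some $g\in G_m$. Hence the right side of \eqref{scalar} is nonzero, and
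$\langle\phi,\phi\rangle\neq0$.

In both cases $b$ is real, and so $V$ is real by Lemma~\ref{numbers}. This
proves Theorem~\ref{main}. \qed

\begin{rem}
Sections \ref{action}--\ref{end} use nothing about $b$ except that its entries
are nonzero and $\chi(L)b=0$. The latter holds automatically if $\chi$ is the
characteristic polynomial of $L$. The transpose of $L$ is conjugate to the
matrix with entries $\kappa_jb_j/(z_i-z_j+1)$. So these sections also prove
directly the reality theorem for that matrix in \cite[Section 6.3]{MTV2},
without the assumption that its eigenvalues are distinct.
\end{rem}

\end{document}
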